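\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Fitt}{\operatorname{Fitt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\inti}{\operatorname{int}}
\newcommand{\alt}{\operatorname{alt}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\psb}[1]{[\![#1]\!]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Common subbundles of several bundles, and forms of large rank}
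\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strickland bounded the intersection index of two complex vector bundles by
the Fitting rank of an intersection of divisors on a formal group. We prove
such a bound for any number of bundles, and compute the cohomology of the
universal example to show that no relation among Chern classes is missed.
The algebraic reason is that the Fitting ideals of any number of generic
monic polynomials are prime. We also prove a converse: over a simply
connected formal finite complex, the rational bound is attained after
pulling back along a rational cohomology isomorphism. Finally, we extend the
theory to alternating and symmetric forms, a problem that Strickland left
open.
\end{abstract}

\maketitle

\section{Introduction}

Take complex vector bundles $V_0,\dots,V_n$ over a space $X$, and try to
place them inside one larger bundle so that they overlap as much as
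possible. The \emph{intersection index} $\inti(V_0,\dots,V_n)$ is the
largest $r$ for which there are isometric embeddings with
$\dim(V_{0x}\cap\dots\cap V_{nx})\geq r$ at every point $x$. For two bundles
this number was introduced by Strickland~\cite{St}. A complex oriented
cohomology theory $E$ attaches to $V_i$ a divisor $D(V_i)$ on its formal
group, whose equation is the Chern polynomial $f_i$ of $V_i$. Strickland's
main theorem bounds $\inti(V_0,V_1)$ by the Fitting rank of the coordinate
ring of $D(V_0)\cap D(V_1)$. He also computed the cohomology of the
universal example, and proposed in \cite[Remark~1.1]{St} that the theory be
extended to maps with symmetries. Here we remove the restriction to two
bundles, prove a converse, and carry out the proposed extension.

Our main result is that for every $n\geq1$ we have
\[ \inti(V_0,\dots,V_n)\leq\inti(D(V_0),\dots,D(V_n)), \]
where the right hand side is the Fitting rank of the coordinate ring of
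$\bigcap_iD(V_i)$, and that the universal space $I_r$ for the condition
$\inti(V_0,\dots,V_n)\geq r$ has cohomology
\[ E^*I_r=\hR/\Fitt_{r-1}\bigl(\hR[x]/(f_0,\dots,f_n)\bigr),\qquad
   \hR=E^*\textstyle\prod_iBU(d_i),\quad d_i=\dim V_i. \]
The case $n=1$ recovers Theorems~5.1 and~8.9 of~\cite{St}. For $n>1$ the
bound is strictly stronger than anything that follows from the bundles taken
in pairs.

The index is also the largest $r$ for which there are maps
$V_0\to\dots\to V_n$ whose composite has rank at least $r$ everywhere, so
the problem belongs to the theory of degeneracy loci. For a single map,
which may be general, symmetric or alternating, Pragacz~\cite{P1} found all
the classes that are universally supported on a degeneracy locus in Chow
groups, and Pragacz and Ratajski~\cite{PR} did so in ordinary homology.
Pragacz also identified the first of these ideals with the prime ideal of
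pairs of polynomials having a given number of common roots;
see~\cite[Section~1]{P2}. Feh\'er and Rim\'anyi~\cite{FR} describe ideals of
this kind in ordinary cohomology as kernels of restriction maps. For
composites of several maps, Pepin Lehalleur and Rim\'anyi~\cite{LR} used
equivariant cohomology to find the codimension of the locus and its number
of top components, and showed that these are symmetric in the $d_i$. The
strata that we use appear in Terpai's proof of that symmetry~\cite{Te}. What
we add is an explicit system of generators for the whole ideal, valid for
every $E$.

On the algebraic side, the closest result is that of Conner, Micha{\l}ek,
Schindler and Szendr\H{o}i~\cite{CMSS}. They use Gr\"obner bases to generate
the ideal of tuples of polynomials with one common root, over a field and
when all the degrees are equal. We need common factors of any degree, and
arbitrary degrees $d_i$ and coefficient rings. We obtain this for monic
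polynomials by interpolation.

In Section~\ref{sec-div} we define the index of several divisors, and in
Section~\ref{sec-bundles} we compare the two descriptions of the index of
several bundles and state the inequality (Theorem~\ref{thm-int}).
Section~\ref{sec-alg} proves that the generic Fitting ideals are prime
(Theorem~\ref{thm-alg}). In Section~\ref{sec-top} we combine this with a
stratification to compute $E^*I_r$ (Theorem~\ref{thm-top}), and the
inequality follows. Section~\ref{sec-formal} contains the converse
(Theorem~\ref{thm-formal}), which appears to be new even for two bundles. If
$E$ is rational cohomology and $X$ is a simply connected finite complex that
is formal, as compact K\"ahler manifolds are, then the inequality becomes an
equality after pulling back along a rational cohomology isomorphism. An
example shows that formality cannot be omitted.

The last two sections concern forms. In Section~\ref{sec-alt} we find all
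the relations forced by an alternating form of rank at least $2r$, for every
$E$ (Theorem~\ref{thm-alt}). They form a Fitting ideal on the quotient of
the formal group by $\pm1$. In Section~\ref{sec-sym} we show that a
symmetric form of rank at least $r$ on a bundle of dimension $d$ forces the
vanishing of $\binom{d}{r-1}$ Pfaffians taken from one explicit matrix. In
complex cobordism, and whenever $2$ is invertible, these generate all the
relations (Theorem~\ref{thm-sym}). Related classes in cobordism have been
studied by Nakagawa and Naruse~\cite{NN}, who define universal Schur
$Q$-functions, and by Hudson and Matsumura~\cite{HM}, who give Pfaffian
formulae for the classes of resolved degeneracy loci. We can work with
single Pfaffians because an ideal does not change when its generators are
adjusted by the unit that appears in Appendix~\ref{apx}.

\begin{remark}
For two bundles the inequality itself is Strickland's, and his universal
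example shows that no further relations among Chern classes can be added. In
that case our contribution is the converse. For symmetric forms we treat
only a single bundle, and we do not prove that the relations are complete
for every $E$.
\end{remark}

\section{Notation and conventions}

\subsection{Cohomology theories}\label{ss-coh}

Base spaces are nonempty CW complexes, and other spaces are replaced by CW
models when necessary. Bundles are complex and Hermitian, of constant finite
dimension. We fix a nonzero homotopy commutative ring spectrum $E$ with a
complex orientation $x$, and we assume that the coefficient ring $E^*$ lies
in even degrees. This covers the even periodic theories of~\cite{St}, as
well as $MU$ and ordinary cohomology. We write $E^{\ev}X$ for the even part
of $E^*X$, and $E_G^*Y$ for $E^*(EG\times_GY)$.

The formal group is $\GG$, its addition is $+_F$, and the formal inverse of
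$a$ is $\bar a$. The series $a+_Fb$ is a unit multiple of $a-\bar b$. Thus,
if $a$ and $b$ are different variables in a power series ring, neither
$a+_Fb$ nor $a+_F\bar b$ is a zero-divisor. If $\Gamma$ is a product of
unitary and symplectic groups with maximal torus $T$, then $E^*BT$ is free
over $E^*B\Gamma$, with a basis containing $1$.

\subsection{Divisors}

A divisor $D$ of degree $d$ over a ring $A$ will be specified by its
equation, a monic polynomial $f\in A[x]$ of degree $d$, and we put
$\cO_D=A[x]/f$. The divisor $D(V)$ of a bundle $V$ over $X$ is defined over
$E^{\ev}X$ by $\cO_{D(V)}=E^{\ev}PV$. If $V$ is a sum of line bundles with
Euler classes $a_j$, its equation is $\prod_j(x-a_j)$.

\subsection{Fitting ideals}

If a module $M$ is finitely presented with $p$ generators, then $\Fitt_j(M)$
is generated by the minors of size $p-j$ of the matrix of relations. These
ideals are independent of the presentation, increase with $j$, and commute
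with base change. If $N$ is a quotient of $M$ then
$\Fitt_j(M)\subseteq\Fitt_j(N)$. See~\cite[Chapter~3]{No}. The
\emph{Fitting rank} of $M$ is the least $j$ with $\Fitt_j(M)\neq0$.

\subsection{Completion}\label{ss-completion}

Let $R$ be a polynomial ring over $E^*$ on finitely many variables of
positive weight, where weight $w$ means cohomological degree $2w$. We write
$\hR$ for the corresponding graded power series ring. In each degree it is
the product of the weight components of $R$, and products are exact. Thus,
if the kernel of a weight-preserving map $R\to S$ is generated by finitely
many homogeneous elements, the same elements generate the kernel of
$\hR\to\widehat S$.

\section{Intersections of several divisors}\label{sec-div}

Let $D_0,\dots,D_n$ be divisors over a nonzero ring $A$, with equations
$f_i$ of degrees $d_i$. The coordinate ring of their intersection is
$M=A[x]/(f_0,\dots,f_n)$.

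\begin{definition}
The \emph{intersection index} $\inti(D_0,\dots,D_n)$ is the Fitting rank of
$M$ over $A$.
\end{definition}

This is symmetric in the $D_i$, and it is at most $\min_id_i$. To compute it
we can use the presentation
\[ \cO_{D_0}^{\,n}\longrightarrow\cO_{D_0}\longrightarrow M,\qquad
   (g_1,\dots,g_n)\longmapsto\textstyle\sum_if_ig_i. \]
The index is at least $r$ precisely when all minors of size $d_0-r+1$ of
this $d_0\times nd_0$ matrix vanish.

\begin{lemma}\label{lem-common}
If a monic polynomial $h$ of degree $r$ divides every $f_i$, then
$\Fitt_{r-1}(M)=0$.
\end{lemma}
\begin{proof}
The quotient $A[x]/h$ of $M$ is free of rank $r$.
\end{proof}

In the other direction, we can exhibit elements of the Fitting ideals when
$D_0$ splits.

\begin{lemma}\label{lem-triangular}
Suppose that $f_0=\prod_{j=1}^{d_0}(x-a_j)$ and $0\leq s\leq d_0$. For each
$j>s$ choose $g_j\in\{f_1,\dots,f_n\}$. Then
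$\prod_{j>s}g_j(a_j)\in\Fitt_s(M)$.
\end{lemma}
\begin{proof}
Put $p_j=\prod_{l>j}(x-a_l)$. Then $p_1,\dots,p_{d_0}$ is a basis of
$\cO_{D_0}$, and the multiples of $p_{j-1}$ in $\cO_{D_0}$ are spanned by
$p_1,\dots,p_{j-1}$. The element $g_jp_j$ is a relation for $M$, and it
equals $g_j(a_j)p_j$ plus a multiple of $p_{j-1}$. The relations and basis
elements indexed by $j>s$ therefore give a triangular minor of size $d_0-s$
with the stated determinant.
\end{proof}

\section{Intersections of several bundles}\label{sec-bundles}

Let $V_0,\dots,V_n$ be bundles over $X$. A \emph{chain} is a sequence of
linear maps $\phi_i\colon V_{i-1}\to V_i$ for $1\leq i\leq n$. We write
$\Phi_i=\phi_i\cdots\phi_1\colon V_0\to V_i$, with $\Phi_0=1$.

\begin{proposition}\label{prop-chain}
For $r\geq1$, we have $\inti(V_0,\dots,V_n)\geq r$ if and only if there is a
chain for which $\Phi_n$ has rank at least $r$ everywhere.
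\end{proposition}
\begin{proof}
Given isometric embeddings $j_i\colon V_i\to U$, put $\phi_i=j_i^*j_{i-1}$.
Each $\phi_i$ acts as the identity on the common intersection of the images,
so $\Phi_n$ is injective there.

Conversely, suppose we have a chain. As in \cite[Proposition~5.3]{St}, we
truncate eigenvalues. Let $\lambda$ be the $r$th largest eigenvalue of
$\Phi_n^*\Phi_n$, which is a positive continuous function on $X$. Let $\mu$
be the result of applying the function $t\mapsto\max(t,\lambda)$ to
$\Phi_n^*\Phi_n$. It is invertible, and continuous by
\cite[Appendix~A]{St}. Put
\[ \psi_i=\mu^{-1}\Phi_n^*\phi_n\cdots\phi_{i+1}\colon V_i\to V_0. \]
Let $W_x\leq V_{0x}$ be the sum of the eigenspaces of $\Phi_n^*\Phi_n$ with
eigenvalue at least $\lambda(x)$. Then $\dim W_x\geq r$, and
$\psi_i\Phi_i=\mu^{-1}\Phi_n^*\Phi_n$ is the identity on $W_x$. Now define
\[ j_i=(\psi_i,\,1-\Phi_i\psi_i)\colon V_i\longrightarrow V_0\oplus V_i
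   \leq V_0\oplus(V_0\oplus\dots\oplus V_n). \]
If $\psi_iv=0$ then the second component of $j_iv$ is $v$, so $j_i$ is
injective. For $w\in W_x$ we have $j_i\Phi_iw=(w,0)$, so all the images
contain $W_x\oplus0$. Finally, $j_i(j_i^*j_i)^{-1/2}$ is an isometric
embedding with the same image as $j_i$.
\end{proof}

In particular, the existence of such a chain does not depend on the order of
the bundles.

\begin{theorem}\label{thm-int}
For all bundles $V_0,\dots,V_n$ over $X$ we have
\[ \inti(V_0,\dots,V_n)\leq\inti(D(V_0),\dots,D(V_n)). \]
\end{theorem}

We will prove this in Section~\ref{sec-top}. Here is an example in which it
sees more than the case $n=1$. Let $X$ be the flag manifold of $\C^3$, with
tautological lines $L_0,L_1,L_2$ and Euler classes $a_0,a_1,a_2$ in integral
cohomology. Put $V_i=L_i^\perp$. Any two of these bundles have a common line
subbundle. However,
\[ f_1-f_0=(a_1-a_0)(x-a_2),\qquad f_2-f_0=(a_2-a_0)(x-a_1), \]
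so $\Fitt_0$ contains $\prod_{i<j}(a_j-a_i)$. Up to sign this is the Euler
class of $X$, which is six times a generator of $H^6X$. Hence
$\inti(V_0,V_1,V_2)=0$.

\section{The algebraic universal example}\label{sec-alg}

Fix a commutative ring $\Lambda$, and integers with $n\geq1$ and
$1\leq r\leq\min(d_0,\dots,d_n)$. Let $R=\Lambda[c_{ij}]$ be the polynomial
ring on the coefficients of the generic monic polynomials
$f_i=x^{d_i}+\sum_{j\geq1}c_{ij}x^{d_i-j}$, and put
\[ J_r=\Fitt_{r-1}\bigl(R[x]/(f_0,\dots,f_n)\bigr). \]
If $c_{ij}$ has weight $j$, the minors that generate $J_r$ are homogeneous.
Let $S$ be the polynomial ring on the coefficients of monic polynomials
$h,g_0,\dots,g_n$ of degrees $r,d_0-r,\dots,d_n-r$. Define
$\pi^*\colon R\to S$ by $f_i\mapsto hg_i$.

\begin{theorem}\label{thm-alg}
The kernel of $\pi^*$ is $J_r$. In particular, $J_r$ is prime whenever
$\Lambda$ is a domain.
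\end{theorem}

The proof follows two lemmas. It imitates in algebra the stratification that
will be used in the next section.

\begin{definition}
A \emph{rank sequence} is a list $\rho=(\rho_0,\dots,\rho_n)$ with
$d_0=\rho_0\geq\dots\geq\rho_n\geq0$ and $\rho_i\leq d_i$. We write
$\rho'\leq\rho$ if $\rho'_i\leq\rho_i$ for all $i$. This is refined by the
total order $\preceq$ that compares $(\rho_n,\dots,\rho_1)$
lexicographically. Let $S_\rho$ be the polynomial ring over $\Lambda$ on
variables $a_1,\dots,a_{d_0}$ and $b_{il}$, for $1\leq i\leq n$ and
$1\leq l\leq d_i-\rho_i$. Define $\theta_\rho\colon R\to S_\rho$ by
\[ f_i\longmapsto\prod_{j\leq\rho_i}(x-a_j)\prod_l(x-b_{il}). \]
For $1\leq i\leq n$ put $K_i=\{j\mid\rho_i<j\leq\rho_{i-1}\}$, and put
\[ e_\rho=\prod_{i=1}^n\prod_{j\in K_i}\prod_l(a_j-b_{il}). \]
Let $\Sigma_\rho\leq\Sigma_{d_0}$ be the subgroup that preserves each $K_i$.
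An element of $S_\rho$ is \emph{invariant} if it is fixed by $\Sigma_\rho$
and is symmetric in $b_{i1},b_{i2},\dots$ for each $i$.
\end{definition}

\begin{lemma}\label{lem-divisible}
Suppose that $\xi\in R$ and that $\theta_{\rho'}\xi=0$ for all $\rho'>\rho$.
Then $\theta_\rho\xi=e_\rho u$ for some invariant $u$.
\end{lemma}
\begin{proof}
Consider a factor $a_j-b_{il}$ of $e_\rho$. Its presence means that
$\rho_i<\rho_{i-1}$ and $\rho_i<d_i$, so increasing $\rho_i$ by one gives a
rank sequence $\rho'$. If we follow $\theta_\rho$ by the substitution
$b_{il}=a_j$, interchange $a_j$ with $a_{\rho_i+1}$, and renumber the
remaining $b_{il'}$, we get $\theta_{\rho'}$. Thus the substitution kills
$\theta_\rho\xi$. It sends each other factor of $e_\rho$ to a difference of
distinct variables, which is not a zero-divisor. We can therefore divide
$\theta_\rho\xi$ by the factors one at a time. The quotient is invariant
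because $\theta_\rho\xi$ and $e_\rho$ are.
\end{proof}

\begin{lemma}\label{lem-interpolate}
For every invariant $u\in S_\rho$ there is an element $\eta\in J_{\rho_n+1}$
such that $\theta_\rho\eta=e_\rho u$, and $\theta_{\rho'}\eta=0$ unless
$\rho'\leq\rho$.
\end{lemma}
\begin{proof}
Let $B=\Lambda[a_1,\dots,a_{d_0}][c_{ij}\mid i\geq1]$, and identify $R$ with
$B^{\Sigma_{d_0}}$ by $f_0=\prod_j(x-a_j)$. Each $\theta_{\rho'}$ extends to
$B$ by fixing the $a_j$. Put $B_\rho=B^{\Sigma_\rho}$.

The invariants in $S_\rho$ are generated by the $\Sigma_\rho$-invariant
polynomials in the $a_j$, together with the coefficients of the polynomials
$\prod_l(x-b_{il})$. The latter polynomial is the image under $\theta_\rho$
of the quotient obtained on dividing $f_i$ by $\prod_{j\leq\rho_i}(x-a_j)$,
and this quotient lies in $B_\rho[x]$. So $u=\theta_\rho\tilde u$ for some
$\tilde u\in B_\rho$. Consider also the following elements of $B_\rho$:
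\[ w=\prod_{i=1}^n\prod_{j\in K_i}f_i(a_j),\qquad
   \delta=\prod_{i=1}^n\prod_{j\in K_i}\prod_{l\leq\rho_i}(a_j-a_l). \]
The classical symmetrising operator
\[ \partial(v)=\sum_{\sigma\in\Sigma_{d_0}/\Sigma_\rho}\sigma(v/\delta) \]
is an $R$-linear map $B_\rho\to R$. (Over $\Z$, multiplying the sum by the
Vandermonde determinant gives an alternating polynomial, so the sum is a
symmetric polynomial. The general case follows by base change.) We put
$\eta=\partial(\tilde uw)$.

Lemma~\ref{lem-triangular} gives $w\in J_{\rho_n+1}B$. As $B$ is free over
$B_\rho$ with a basis containing $1$, we have $w\in J_{\rho_n+1}B_\rho$.
Linearity of $\partial$ now gives $\eta\in J_{\rho_n+1}$.

We can apply $\theta_{\rho'}$ to the sum term by term, as the denominators
are not zero-divisors in $S_{\rho'}$. Note that $\theta_{\rho'}$ kills
$f_i(a_j)$ when $j\leq\rho'_i$. So the term indexed by $\sigma$ survives
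only if $\sigma K_i\subseteq\{j\mid j>\rho'_i\}$ for all $i$. As $\rho'$ is
decreasing and $K_1\cup\dots\cup K_i=\{j\mid j>\rho_i\}$, this implies that
\[ \sigma\{j\mid j>\rho_i\}\subseteq\{j\mid j>\rho'_i\}
   \quad\text{for all }i. \]
Hence $\rho'\leq\rho$, and if $\rho'=\rho$ then $\sigma\in\Sigma_\rho$.
Finally, $\theta_\rho w=\delta e_\rho$, so the one remaining term gives
$\theta_\rho\eta=e_\rho u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-alg}]
Lemma~\ref{lem-common} shows that $J_r\subseteq\ker\pi^*$. Let $\xi$ be a
nonzero element of $\ker\pi^*$. The map $\theta_{(d_0,0,\dots,0)}$ is
injective, so there is a $\preceq$-largest $\rho$ with
$\theta_\rho\xi\neq0$. If $\rho_n\geq r$ then $\theta_\rho$ factors through
$\pi^*$, by $h\mapsto\prod_{j\leq r}(x-a_j)$, so we must have $\rho_n<r$.
The two lemmas give $\eta\in J_{\rho_n+1}\subseteq J_r$ such that
$\theta_{\rho'}(\xi-\eta)=0$ for all $\rho'\succeq\rho$. As
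$\xi-\eta\in\ker\pi^*$, induction on $\rho$ shows that $\xi\in J_r$.
\end{proof}

\begin{remark}
When $r=1$, the elimination ideal $(f_0,\dots,f_n)\cap R$ lies between $J_1$
and $\ker\pi^*$, so it equals $J_1$. If all the $d_i$ are equal to $q$, we
may replace $f_i$ for $i>0$ by $f_i-f_0$, which is generic of degree $q-1$.
The Sylvester matrix with columns $x^jf_0$ (for $j<q-1$) and $x^j(f_i-f_0)$
(for $j<q$) presents $R[x]/(f_0,\dots,f_n)$, so its maximal minors generate
the elimination ideal. This is Conjecture~4.2 of Derksen and
Pevzner~\cite{DP}, who proved the case $q=2$. This special case can also be
deduced from~\cite{CMSS} by dehomogenising.
\end{remark}

\section{The topological universal example}\label{sec-top}

We keep the notation of the previous section, with $\Lambda=E^*$. Put
$G=\prod_iU(d_i)$, so that $E^*BG=\hR$. Let
$M=\bigoplus_{i=1}^n\Hom(\C^{d_{i-1}},\C^{d_i})$ be the $G$-space of chains,
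and let $U_r\subseteq M$ be the open set where $\Phi_n$ has rank at least
$r$.

\begin{definition}
We put $I_r=I_r(d_0,\dots,d_n)=EG\times_GU_r$.
\end{definition}

By Proposition~\ref{prop-chain}, bundles $V_i$ of dimensions $d_i$ have
index at least $r$ if and only if their classifying map $X\to BG$ lifts to
$I_r$.

\begin{theorem}\label{thm-top}
The map $\hR\to E^*I_r$ is surjective, with kernel $J_r\hR$.
\end{theorem}

We will use the following form of the argument of Atiyah and
Bott~\cite{AB}.

\begin{lemma}\label{lem-perfect}
Let $\emptyset=M^0\subset\dots\subset M^m=M$ be invariant open subsets of a
smooth $G$-manifold. Suppose that each $N_t=M^t\setminus M^{t-1}$ is a
submanifold with a complex equivariant normal bundle, whose Euler class is
not a zero-divisor in $E_G^*N_t$. Then $E_G^*M\to E_G^*M^t$ is surjective
and $E_G^*M^t\to\prod_{s\leq t}E_G^*N_s$ is injective.
\end{lemma}
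\begin{proof}
The Thom isomorphism identifies $E_G^*(M^t,M^{t-1})$ with a shift of
$E_G^*N_t$. The composite $E_G^*(M^t,M^{t-1})\to E_G^*M^t\to E_G^*N_t$ is
then multiplication by the Euler class, so it is injective. Hence
$E_G^*M^t\to E_G^*M^{t-1}$ is surjective, and its kernel injects into
$E_G^*N_t$. Both claims follow by induction.
\end{proof}

For a rank sequence $\rho$, let $M_\rho$ be the set of chains for which each
$\Phi_i$ has rank $\rho_i$. Rank is lower semicontinuous, so
$\bigcup_{\rho'\succeq\rho}M_{\rho'}$ is open. For $\rho=(d_0,r,\dots,r)$
this union is $U_r$.

\begin{lemma}\label{lem-strata}
The set $M_\rho$ is a complex submanifold of $M$. It has an equivariant
deformation retraction onto an orbit with stabiliser
\[ \Gamma_\rho=U(\rho_n)\times
   \prod_{i=1}^n\bigl(U(\rho_{i-1}-\rho_i)\times U(d_i-\rho_i)\bigr). \]
For a maximal torus $T\leq\Gamma_\rho$, the restriction $\hR\to E^*BT$ is
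the completion $\hat\theta_\rho$, and the Euler class of the normal bundle
restricts to a unit multiple of $e_\rho$.
\end{lemma}
\begin{proof}
Let $W_i$ be the image of $\Phi_i$. Once the ranks of
$\Phi_1,\dots,\Phi_{i-1}$ are fixed, $W_{i-1}$ is a vector bundle over the
space of the first $i-1$ maps, and $\phi_i\mapsto\phi_i|_{W_{i-1}}$ is a
fibrewise linear surjection onto $\Hom(W_{i-1},\C^{d_i})$. The maps of rank
$\rho_i$ form a submanifold of this, with normal space
$\Hom(\ker(\phi_i|_{W_{i-1}}),\C^{d_i}/W_i)$. By induction, $M_\rho$ is a
submanifold, and its normal bundle has a filtration with these quotients.

Shrink each $\phi_i$ linearly to zero on $W_{i-1}^\perp$. Then use the polar
decomposition to deform $\phi_i|_{W_{i-1}}$ to a partial isometry with the
same kernel and image. Neither step changes the spaces $W_i$. The resulting
chains form one orbit, containing the chain in which $\phi_i$ preserves the
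first $\rho_i$ standard basis vectors and kills the others. The stabiliser
of this chain is $\Gamma_\rho$. Its diagonal torus acts on $\C^{d_i}$
through characters with Euler classes $a_j$ (for $j\leq\rho_i$) and
$b_{il}$. On the normal space it acts through characters with Euler classes
$b_{il}+_F\bar a_j$, for $j\in K_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-top}]
As $E_G^*M_\rho=E^*B\Gamma_\rho$ injects into $E^*BT$, where $e_\rho$ is not
a zero-divisor, Lemma~\ref{lem-perfect} applies to the strata taken in
decreasing order. Thus $\hR\to E^*I_r$ is surjective, and its kernel is the
intersection of the kernels of $\hat\theta_\rho$ for $\rho_n\geq r$. Each of
these maps factors through $\hat\pi^*\colon\hR\to\widehat S$. For
$\rho=(d_0,r,\dots,r)$ the second factor is the injection
$\widehat S=E^*B\Gamma_\rho\to E^*BT$. So the kernel is $\ker\hat\pi^*$,
which is $J_r\hR$ by Theorem~\ref{thm-alg} and
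Section~\ref{ss-completion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-int}]
Suppose that $\inti(V_0,\dots,V_n)=r\geq1$. Then $\hR\to E^{\ev}X$ factors
through $E^*I_r$, so it kills $J_r$. Fitting ideals commute with base
change, so $\inti(D(V_0),\dots,D(V_n))\geq r$.
\end{proof}

\begin{corollary}
A characteristic class $\xi\in\hR$ vanishes on all tuples of bundles of
index at least $r$ if and only if $\xi\in J_r\hR$. \qed
\end{corollary}

\section{Formal spaces}\label{sec-formal}

In this section $E$ is rational cohomology, which we denote by $H^*$. Recall
that $X$ is \emph{formal} if $H^*X$, with zero differential, is a rational
model for $X$. Compact K\"ahler manifolds are formal~\cite{DGMS}. We refer
to~\cite{FHT} for the correspondence between morphisms of models and maps
into rationalisations.

\begin{theorem}\label{thm-formal}
Let $V_0,\dots,V_n$ be bundles over a simply connected formal finite complex
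$X$. Then there is a map $p\colon X'\to X$, inducing an isomorphism in
rational cohomology, such that
\[ \inti(p^*V_0,\dots,p^*V_n)=\inti(D(V_0),\dots,D(V_n)). \]
\end{theorem}

The main step is an instance of the principle that purity implies formality
(see~\cite{DGMS,CH}). We use the following theorem of Morgan
\cite[Sections~9 and~10]{Mo}; see also~\cite{CG}. Let $Y$ be the complement
of a divisor with simple normal crossings in a smooth projective variety
$\bar Y$. Then the first page of the weight spectral sequence is a rational
model for $Y$. This is a commutative differential graded algebra
$A=\bigoplus_{s\geq0}A_s$ with $A_sA_t\subseteq A_{s+t}$ and
$dA_s\subseteq A_{s-1}$, where $A_0=H^*\bar Y$. By Deligne~\cite{De},
$A_0/dA_1$ is isomorphic to the image of $H^*\bar Y\to H^*Y$.

\begin{lemma}\label{lem-realise}
The space $I_r$ is simply connected. For $X$ as in the theorem, every map of
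graded rings $\alpha\colon H^*I_r\to H^*X$ is induced by a map
$X\to(I_r)_\Q$.
\end{lemma}
\begin{proof}
The largest stratum $M_\rho$ is Zariski open in $U_r$, so
$\pi_1M_\rho\to\pi_1U_r$ is surjective. Therefore $\pi_1I_r$ is a quotient
of $\pi_1B\Gamma_\rho=0$.

Choose $N>\max(1,\dim X)$. Let $Y$ be the space of chains with composite of
rank at least $r$ between the tautological bundles over the product of
Grassmannians $\prod_iG_{d_i}(\C^m)$. This is a smooth quasiprojective
variety, and for large $m$ the map $Y\to I_r$ is $(N+1)$-connected. Choose
$\bar Y$ as above so that the projection to the Grassmannians extends over
it. By Theorem~\ref{thm-top}, $H^*Y$ is generated by Chern classes in
degrees up to $N$, so $H^*\bar Y\to H^*Y$ is surjective in those degrees.

Put $P=A_0/dA_1$. The projection $A\to P$ is a map of differential graded
algebras, where $P$ has zero differential. It is surjective in cohomology,
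and so is bijective in cohomology in degrees up to $N$, by comparing
dimensions. The resulting ring map $\kappa\colon H^*I_r\to H^*Y\to P$ is
thus bijective in those degrees. As $H^*X$ vanishes in higher degrees, we
have $\alpha=\alpha'\kappa$ for a ring map $\alpha'\colon P\to H^*X$. Since
$X$ is formal, the composite $A\to P\to H^*X$ is realised by a map
$X\to Y_\Q$. Its composite with $Y_\Q\to(I_r)_\Q$ induces $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-formal}]
Let $r$ be the right hand side; we may assume that $r\geq1$. Pulling back
along a rational cohomology isomorphism does not change this number, so by
Theorem~\ref{thm-int} it is enough to arrange that the left hand side is at
least $r$.

By Theorem~\ref{thm-top}, the map $H^*BG\to H^*X$ factors through $H^*I_r$,
and the lemma realises the factorisation by a map $X\to(I_r)_\Q$. As $BG_\Q$
is a product of rational Eilenberg--Mac\,Lane spaces, this map and the
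classifying map $X\to BG$ become homotopic in $BG_\Q$. We therefore have a
map from $X$ to the homotopy pullback of $BG\to BG_\Q\leftarrow(I_r)_\Q$.
This pullback is connected; let $Q$ be its universal cover. Both $X$ and
$I_r$ are simply connected, so they map to $Q$ over $BG$.

The fibre of $BG\to BG_\Q$ has torsion homotopy groups, so $I_r\to Q$ is an
isomorphism on rational homotopy groups. Both spaces are simply connected,
so the homotopy fibre of this map is rationally acyclic. Let $X'$ be the
homotopy pullback of $X\to Q\leftarrow I_r$. Then $p\colon X'\to X$ is a
rational cohomology isomorphism, and the classifying map $X'\to BG$ lifts to
$I_r$.
\end{proof}

We end the section by showing that formality is needed, even for two
bundles. Let $X$ be a finite $17$-skeleton of the homotopy fibre of
\[ (c_2^2,\,c_2c_3,\,c_3^2)\colon
   BSU(3)\to K(\Z,8)\times K(\Z,10)\times K(\Z,12). \]
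Let $V_0$ be the tautological bundle and let $V_1=\C^3$. The ideal $\Fitt_1$
is generated by $c_3^2$, $c_2c_3$ and $c_2^2-c_1c_3$, so
$\inti(D(V_0),D(V_1))\geq2$. The fibre has a minimal model with generators
$c_2,c_3,a,b,c$, where $da=c_2^2$, $db=c_2c_3$ and $dc=c_3^2$. In this model
$H^9=H^{11}=0$ and $d$ vanishes in degree $14$. So the Massey product
$\langle c_2,c_3,c_3\rangle=\pm[c_3b-c_2c]\in H^{15}X$ is nonzero and has no
indeterminacy, and this persists in any $X'$ as in the theorem. On the other
hand, the universal space for a three-dimensional bundle with a map of rank
at least two to $\C^3$ has cohomology only in even degrees
\cite[Theorem~6.3 and Corollary~8.10]{St}. The Massey product is defined
there and must vanish. Thus $\inti(p^*V_0,p^*V_1)\leq1$ for every rational
cohomology isomorphism $p$.

\section{Alternating forms}\label{sec-alt}

We return to a general $E$, and now allow $n=0$. Let $\alt(V_0,\dots,V_n)$
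be the largest $r$ for which there are a chain and an alternating form
$\omega$ on $V_n$ such that $\Phi_n^*\omega$ has rank at least $2r$
everywhere. For $n=0$ this just measures the forms on $V_0$. Let $M^{\alt}$
be the $G$-space of pairs $(\phi,\omega)$, and let $I_r^{\alt}$ be the Borel
construction on the open set where the rank is at least $2r$.

The algebraic counterpart comes from splitting a polynomial into even and
odd parts, as in the classical theory of Hurwitz determinants.

\begin{construction}
Put $y=x\bar x$, which is a coordinate on $\GG/\pm1$. Put
$\epsilon_{2s}=y^s$ and $\epsilon_{2s+1}=xy^s$, so that $\epsilon_m$ is
$\pm x^m$ plus higher terms. A \emph{normal form} of degree $d$ is an
expression $\epsilon_d+\sum_{m=1}^du_m\epsilon_{d-m}$.

Consider the universal equation $f_i\in\hR[x]$. Modulo the Chern classes it
is $x^{d_i}$, so $\epsilon_0,\dots,\epsilon_{d_i-1}$ is a basis for
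$\hR\psb{x}/f_i$. The ideal $(f_i)$ therefore contains a unique normal form
$\tilde f_i$ of degree $d_i$. Its coefficients $u_{im}$ vanish modulo the
Chern classes, so $\tilde f_i$ is a unit multiple of $f_i$. Weierstrass
preparation recovers $f_i$ from $\tilde f_i$, and the two constructions are
mutually inverse, so $\hR=E^*\psb{u_{im}}$. We write
$\tilde f_i=p_i(y)+xq_i(y)$ and put
\[ N=\hR[y]/(p_0,q_0,\dots,p_n,q_n). \]
This is the coordinate ring of the largest closed subscheme of $\GG/\pm1$
whose preimage lies in all the divisors. For bundles over $X$, we define
$\alt(D(V_0),\dots,D(V_n))$ to be the Fitting rank of
$E^{\ev}X\otimes_{\hR}N$.
\end{construction}

\begin{theorem}\label{thm-alt}
For $2\leq2r\leq\min_id_i$ we have $E^*I_r^{\alt}=\hR/\Fitt_{r-1}(N)$.
Consequently
\[ \alt(V_0,\dots,V_n)\leq\alt(D(V_0),\dots,D(V_n)). \]
\end{theorem}
\begin{proof}
Put $R'=E^*[u_{im}]$. Let $S'$ be the polynomial ring on the coefficients of
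a monic polynomial $h(y)$ of degree $r$ and of normal forms $\tilde g_i$ of
degrees $d_i-2r$. Define $\pi^*\colon R'\to S'$ by
$\tilde f_i\mapsto h(y)\tilde g_i$.

If $d_i=2m$, then $p_i$ is monic of degree $m$ and $q_i$ is generic of
degree less than $m$; we replace this pair by $(p_i,p_i+q_i)$. If
$d_i=2m+1$, then $q_i$ is monic of degree $m$ and $p_i$ is generic of degree
at most $m$; we replace the pair by $(q_i,p_i+yq_i)$. We do the same for
$\tilde g_i$. These are invertible linear changes of variables, which do not
change the ideal $(p_i,q_i)$. They leave us with $2n+2$ generic monic
polynomials, and $\pi^*$ becomes the map of Theorem~\ref{thm-alg}. So
$\ker\pi^*=\Fitt_{r-1}(R'[y]/(p_0,\dots,q_n))$. In the original variables
everything is homogeneous, with $u_{im}$ of weight $m$ and $y$ of weight
two. Thus $\ker\hat\pi^*=\Fitt_{r-1}(N)$.

Next, stratify $M^{\alt}$ by pairs $(s,\rho)$, where $\rho$ is the rank
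sequence and $2s$ is the rank of $\omega|_{W_n}$. Order the strata first by
$s$ and then by $\preceq$. The proof of Lemma~\ref{lem-strata} extends by
one step. The map $\omega\mapsto\omega|_{W_n}$ is a fibrewise linear
surjection, so the normal bundle gains a quotient $\lambda^2K^*$, where $K$
is the radical of $\omega|_{W_n}$. We can deform $\omega$ to its pullback
along the orthogonal projection to $W_n$, and then use the polar
decomposition to make it a quaternionic structure on the complement of $K$
in $W_n$. The stratum thus retracts to an orbit, whose stabiliser is
$\Gamma_\rho$ with $U(\rho_n)$ replaced by $Sp(s)\times U(\rho_n-2s)$. The
new factors of the Euler class have the form $\bar a_j+_F\bar a_l$ with
$j\neq l$, so they are not zero-divisors. By Lemma~\ref{lem-perfect}, the
map $\hR\to E^*I_r^{\alt}$ is surjective, and its kernel consists of the
classes that vanish on the maximal tori of the stabilisers with $s\geq r$.

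On such a torus, every $f_i$ has the factor
$\prod_{j\leq r}(x-t_j)(x-\bar t_j)$, where the $t_j$ come from $Sp(s)$. Now
$y-t\bar t$ is a unit multiple of $(x-t)(x-\bar t)$, as one sees over the
Lazard ring by Weierstrass preparation. Moreover, a monic polynomial in $y$
times a normal form is again a normal form. So the restriction to the torus
factors through $\hat\pi^*$, by $h\mapsto\prod_{j\leq r}(y-t_j\bar t_j)$.
When $s=r$ and $\rho=(d_0,2r,\dots,2r)$, the stabiliser is
$Sp(r)\times\prod_iU(d_i-2r)$. Its cohomology is $\widehat{S'}$, which
injects into that of the torus. The kernel is therefore exactly
$\ker\hat\pi^*$. The inequality follows as for Theorem~\ref{thm-int}.
\end{proof}

\section{Symmetric forms}\label{sec-sym}

Let $V$ be a bundle of dimension $d$, and let $\sym(V)$ be the largest $r$
for which $V$ has a symmetric bilinear form of rank at least $r$ everywhere.
In this section $G=U(d)$ and $\hR=E^*BG$, and $f$ is the universal equation.
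Let $M$ be the space of symmetric forms on $\C^d$, let $U_r$ be the set of
those of rank at least $r$, and put $I_r^{\sym}=EG\times_GU_r$. We write
$\hB=E^*\psb{a_1,\dots,a_d}$ for the cohomology of the classifying space of
the maximal torus.

\begin{construction}
The series $f(\bar z)f(\bar w)-f(z)f(w)$ is symmetric and vanishes at
$w=\bar z$, so it is $z+_Fw$ times a symmetric series. Reducing modulo
$f(z)$ and $f(w)$, we define $\beta_{ij},\gamma_i\in\hR$ for $0\leq i,j<d$
by
\[ (z-w)\frac{f(\bar z)f(\bar w)-f(z)f(w)}{z+_Fw}
   \equiv\sum_{i,j}\beta_{ij}z^iw^j,\qquad
   f(\bar z)\equiv\sum_i\gamma_iz^i. \]
The first series has the form $t(z,w)-t(w,z)$, so the matrix $\beta$ is
alternating. For $I\subseteq\{0,\dots,d-1\}$ put
$\Pf_I=\Pf(\beta_I;\gamma_I)$. As in Appendix~\ref{apx}, this is the
Pfaffian of the principal submatrix $\beta_I$, bordered by $\gamma_I$ if
$|I|$ is odd. Let $P_k\leq\hR$ be the ideal generated by the $\Pf_I$ with
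$|I|=k$, so $P_{d+1}=0$. We define $\sym(D(V))$ to be the largest $r\leq d$
for which $P_{d-r+1}$ maps to zero in $E^*X$.
\end{construction}

For instance, for the additive group with $d=2$ we have
$P_2=(4c_1c_2)$.

\begin{theorem}\label{thm-sym}
We always have $\sym(V)\leq\sym(D(V))$. If the restriction
$E^*BU(j)\to E^*BO(j)$ is surjective for every $j$, then for $1\leq r\leq d$
we have
\[ E^{\ev}I_r^{\sym}=\hR/P_{d-r+1}. \]
\end{theorem}

The hypothesis holds when $2$ is invertible in $E^*$, because
$H^*(BO(j);\Z[\frac12])$ is a polynomial ring on the Pontrjagin classes. It
holds for $E=MU$ by Wilson's theorem~\cite{Wi} that $MU^*BO(j)$ is the
quotient of $MU^*BU(j)$ obtained by equating the Chern classes of the
universal bundle with those of its conjugate.

We first relate the Pfaffians to an Euler class. For $1\leq k\leq d$ put
\[ e_k=\prod_{j=1}^k\prod_{l=j}^d(a_j+_Fa_l),\qquad
   \Delta=\prod_{j<l\leq k}(a_j-a_l). \]
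For $|I|=k$, let $s_I=\det(a_j^i)_{j\leq k,\,i\in I}/\Delta$. Up to sign
these are the Schur polynomials that form the usual basis of
$E_G^*G_k(\C^d)$ over $\hR$. In particular, they are part of a basis of
$\hB$ over $\hR$.

\begin{proposition}\label{prop-pfaffian}
The element $\sum_{|I|=k}\Pf_Is_I$ of $\hB$ is a unit multiple of $e_k$.
Hence $P_k$ is the smallest ideal of $\hR$ with $e_k\in P_k\hB$, and
$P_{k+1}\subseteq P_k$.
\end{proposition}
\begin{proof}
Let $A$ be the $k\times d$ matrix $(a_j^i)$. As $f(a_j)=0$, we have
$(A\gamma)_j=f(\bar a_j)$, and for $j\neq l$ we have
\[ (A\beta A^T)_{jl}=f(\bar a_j)f(\bar a_l)\,\frac{a_j-a_l}{a_j+_Fa_l}. \]
Formula~\eqref{eq-minors} and Lemma~\ref{lem-schur} therefore give
\[ \Delta\sum_I\Pf_Is_I=\Pf(A\beta A^T;A\gamma)
   =u\,\Delta\,\frac{\prod_{j\leq k}f(\bar a_j)}
   {\prod_{j<l\leq k}(a_j+_Fa_l)} \]
for some unit $u$. Here $\Delta$ and the denominator are not zero-divisors.
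As $f(\bar a_j)$ is a unit multiple of $\prod_{l=1}^d(a_j+_Fa_l)$, the
fraction is a unit multiple of $e_k$. This proves the first claim. The
second follows because the $s_I$ are part of a basis, and the third because
$e_k$ divides $e_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sym}]
Let $T$ be the tautological bundle over $G_k(V)$, and put
\[ \nu_k=\operatorname{Sym}^2V^*/\operatorname{Sym}^2(V/T)^*. \]
The Euler class of $\nu_k$ pulls back to a unit multiple of $e_k$ on the
full flag bundle. A form on $V$ gives a section of $\nu_k$, which vanishes
exactly where $T$ lies in the radical. If the rank is at least $r$
everywhere and $k=d-r+1$, this section has no zeros. So $e_k$ vanishes on
the flag bundle, whose cohomology is $E^*X\otimes_{\hR}\hB$. By the
proposition, every $\Pf_I$ with $|I|=k$ vanishes in $E^*X$. This proves the
inequality, and shows that $P_{d-r+1}$ maps to zero in $E^*I_r^{\sym}$.

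For the rest we use the resolution employed in~\cite{P1,PR}. For $j<r$ put
\[ Y_j=\{(T,b)\in G_{d-j}(\C^d)\times M\mid
   T\text{ lies in the radical of }b\}. \]
This is a vector subbundle of $G_{d-j}(\C^d)\times M$, with normal bundle
$\nu_{d-j}$. The projection $p_j\colon Y_j\to M$ is proper, and its image
misses $U_{j+1}$. The Thom map followed by integration over the Grassmannian
gives a Gysin map~\cite{Qu}
\[ p_{j!}\colon E_G^*Y_j\to E_G^*(M,U_{j+1}), \]
which shifts degrees by an even number and is compatible with restriction to
open subsets of $M$.

Over $U_j$, the map $p_j$ is an isomorphism onto the submanifold
$O_j=U_j\setminus U_{j+1}$. This retracts onto an orbit with stabiliser
$U(d-j)\times O(j)$. Under the Thom isomorphism for $O_j$, the composite of
$p_{j!}$ with restriction to $E_G^*(U_j,U_{j+1})$ is thus the map
\[ E^*(BU(d-j)\times BU(j))\to E^*(BU(d-j)\times BO(j)). \]
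This is surjective, as we see by applying the hypothesis to each coefficient
of a power series in the Chern classes of $U(d-j)$. We have exact sequences
\[ E_G^*(M,U_j)\to E_G^*(M,U_{j+1})\to E_G^*(U_j,U_{j+1}), \]
and $U_0=M$. By induction, $E_G^*(M,U_r)$ is spanned by the images of the
maps $p_{j!}$ for $j<r$. In particular it lies in even degrees, so
$\hR\to E^{\ev}I_r^{\sym}$ is surjective.

The kernel is the image of $E_G^*(M,U_r)$ in $\hR$. The image of $p_{j!}(v)$
is the integral of $v\,e(\nu_{d-j})$ over the Grassmannian. By the
proposition, $e(\nu_{d-j})$ lies in $P_{d-j}\hB$, and so in
$P_{d-j}E_G^*G_{d-j}(\C^d)$ by Section~\ref{ss-coh}. Integration is
$\hR$-linear, so the integral lies in $P_{d-j}\subseteq P_{d-r+1}$.
\end{proof}

\appendix

\section{Pfaffian identities}\label{apx}

Let $\beta$ be an alternating $k\times k$ matrix and let $\gamma$ be a
column vector of length $k$. We put
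\[ \Pf(\beta;\gamma)=\Pf(\beta)\quad(k\text{ even}),\qquad
   \Pf(\beta;\gamma)=
   \Pf\begin{pmatrix}\beta&\gamma\\-\gamma^T&0\end{pmatrix}
   \quad(k\text{ odd}). \]
If $\beta$ and $\gamma$ instead have size $d$, and $A$ is a $k\times d$
matrix with column submatrices $A_I$, then
\begin{equation}\label{eq-minors}
 \Pf(A\beta A^T;A\gamma)=\sum_{|I|=k}\det(A_I)\Pf(\beta_I;\gamma_I).
\end{equation}
For even $k$ this is the minor summation formula of Ishikawa and
Wakayama~\cite{IW}. For odd $k$, apply that formula to $A\oplus1$ and the
bordered matrix.

We also need Schur's identity, which states that for even $k$ the Pfaffian
of the matrix $((a_j-a_l)/(a_j+a_l))$ is the product of its entries above
the diagonal. See Okada~\cite{Ok} for the use of both identities in the
theory of $Q$-functions. Up to a unit, Schur's identity holds for every
formal group law.

\begin{lemma}\label{lem-schur}
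Let $C$ be the alternating $k\times k$ matrix with
$C_{jl}=(a_j-a_l)/(a_j+_Fa_l)$ for $j\neq l$. Then
\[ \Pf(C;(1,\dots,1)^T)=u\prod_{j<l}C_{jl} \]
for a power series $u$ in $a_1,\dots,a_k$ with constant term $1$.
\end{lemma}
\begin{proof}
It is enough to work over the Lazard ring, which is a torsion-free domain.
Suppose first that $k$ is even. Then $\Pf(C)\prod_{j<l}(a_j+_Fa_l)$ is a
power series that changes sign when two variables are interchanged. It
therefore equals $u\prod_{j<l}(a_j-a_l)$ for some power series $u$. It is
also a signed sum of products of $\binom k2$ factors, each of the form
$a_j-a_l$ or $a_j+_Fa_l$. So its part of degree $\binom k2$ in the variables
is the same as for the additive law, and Schur's identity gives $u(0)=1$.
For odd $k$, apply the even case to $k+1$ variables and put $a_{k+1}=0$.
\end{proof}

\end{document}
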